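\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\sM{\mathsf{M}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\val{val}
\DeclareMathOperator\spec{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The (0,2)-McKay Correspondence with Instanton Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A crepant resolution of $\CC^n/G$ can have more first order deformations of its tangent bundle than the orbifold conformal field theory predicts. We prove that worldsheet instanton corrections, in the form proposed by Borisov, give mass to exactly the excess. This holds for every projective toric crepant resolution of an isolated abelian quotient singularity with $n\geq 3$. More generally, for the toric Calabi-Yau variety of any lattice polytope of dimension at least two, we find a basis of the corrected singlets at every nonsingular point of the K\"ahler moduli space, and we determine the Smith form of the mass matrix. For threefolds the masses come from explicit sums of toric curves, which may be reducible, non-reduced or disconnected.
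\end{abstract}
\maketitle

\section{Introduction}

Let $G\subset SL(n,\CC)$ be a finite abelian group, and let $Y$ be a crepant resolution of $\CC^n/G$ with tangent bundle $\cT$. String theory offers two ways to count the massless singlets of this geometry. The first uses the twisted sectors of the orbifold. The second uses the blow-up modes of $Y$ and the framed first order deformations of $\cT$. Aspinwall's $(0,2)$-McKay correspondence \cite{Asp} compares the two.

The counts need not agree. For $\CC^3/\ZZ_{11}$ with weights $(1,2,8)$, the orbifold has $39$ singlets, while the five crepant resolutions have $39$, $39$, $41$, $43$ and $45$. Gaines \cite{Gai} showed that for $\CC^3/\ZZ_r$ with $r$ prime, the $G$-Hilbert scheme has the orbifold number and no resolution has fewer. On the other resolutions the excess should receive a mass from worldsheet instantons \cite{DSWW,AP}. Aspinwall and Gaines \cite{AG} looked for these instantons, and found that irreducible toric curves explain only part of the excess. They suggested reducible curves and multiple covers as possible sources for the rest. They also had to assume that no orbifold singlet becomes massive when the singularity is blown up.

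To settle these questions we need a definition of the corrections, and we use Borisov's \cite{Bor}. He computes the cohomology of the chiral de Rham complex from a degeneration of a lattice vertex algebra, and proposes that undoing the degeneration adds the instantons (see also \cite{BK}). Malikov and Schechtman \cite{MS} showed that this recovers the quantum cohomology of projective space. The agreement of this prescription with the path integral is a conjecture of physics, which we do not prove. Our theorems concern the explicit complex that it defines, and ``corrected singlet'' and ``mass matrix'' have the precise meanings given in Section 3. The main result is as follows.

\begin{theorem}\label{main}
Suppose that $n\geq 3$ and that $\CC^n/G$ has an isolated singularity.
\begin{enumerate}
\item At every nonsingular point of the K\"ahler moduli space, the number of corrected singlets equals the orbifold count.
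\item On every projective toric crepant resolution, the mass matrix acts on the blow-up modes and framed deformations of $\cT$, and the dimension of its kernel is the orbifold count.
\item If $n=3$, the mass matrix is equivalent, up to zero rows, to a direct sum of bidiagonal matrices. Each nonzero entry is the instanton factor of a cycle
$$\beta=\sum_i|\det(\varepsilon_i,d)|\,C_i .$$
Here the $\varepsilon_i$ are the edges of the triangulation that a line crosses between two edges with the same direction $d$, and $C_i$ is the toric curve of $\varepsilon_i$.
\end{enumerate}
\end{theorem}

Most of the proof applies to an arbitrary lattice polytope, where there is no orbifold to compare with. Theorem \ref{basis} gives a closed formula for every corrected singlet. Theorem \ref{mass} determines the mass matrix in every dimension from the tropical hypersurface of the resolution, and Theorem \ref{curves} is the precise form of part (3).

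Some of our tools come from elsewhere. The homotopy of Lemma \ref{clifford} is the one used in \cite{Bor}, and Proposition \ref{classical} is a version with supports of Borisov's comparison theorem in conformal weight one. Interior lattice points are used to express compact support in \cite{BHo}. The link between Smith forms and persistence diagrams is familiar from Floer theory \cite{UZ}. Borisov's differential has also been used recently to list the singlets of some compact exactly solvable models \cite{BGM}.

\section{Toric Calabi-Yau Varieties and Their Resolutions}

Let $N$ be a lattice of rank $n\geq3$ with dual $M$, and fix a primitive element $\deg\in M$. Let $\Delta$ be a lattice polytope of dimension $n-1$ in the hyperplane $\deg=1$, and let $K$ be the cone over it. We write $\Delta^\circ$ and $K^\circ$ for the relative interiors, and $I$ for the number of lattice points in $\Delta^\circ$.

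A projective toric crepant resolution $Y$ of the affine variety of $K$ is given by a regular unimodular triangulation $\Sigma$ of $\Delta$. An integral K\"ahler class on $Y$ is given by a convex function $\omega$ on $K$, integral on lattice points, whose domains of linearity are the maximal cones of $\Sigma$. Let $E\subset Y$ be the fiber over the torus fixed point. It is the union of the orbits whose cones meet $K^\circ$. The \emph{framed deformations} of $\cT$ are the first order deformations equipped with a trivialization on $Y\setminus E$. They form the space $H^1_E(Y,\End\cT)$. The \emph{blow-up modes} form the space $H^1_E(Y,\Omega^1)$.

A point of the K\"ahler moduli space is represented by a tuple $g=(g_u)$ of complex numbers, one for each lattice point $u\in\Delta$. Write $e^x$ for the monomials of $\CC[N]$. For a face $\Theta$ of $\Delta$, put
$$w_\Theta=\sum_{u\in\Theta}g_ue^u\otimes u\in\CC[N]\otimes N.$$
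We call $g$ \emph{nonsingular} if no $w_\Theta$, including $w_\Delta$, has a zero on $\spec\CC[N]$. Equivalently, the principal $A$-determinant of \cite{GKZ} does not vanish at $g$. In particular $g_u\neq0$ at the vertices.

For the orbifold $\CC^n/G$, diagonalize $G$ and write its elements as $\exp(2\pi i\nu)$ with $\nu\in[0,1)^n$. Then $N$ is generated by $\ZZ^n$ and these $\nu$, and $\Delta$ is the simplex on the standard basis $u_1,\dots,u_n$. Its other lattice points are the $\nu$ with $\sum\nu_i=1$. If the singularity is isolated, they all lie in $\Delta^\circ$. The orbifold point of the moduli space is the nonsingular $g$ supported on the vertices.

We will follow the example $\CC^3/\ZZ_{11}$, with the labels of \cite{Gai}:
\begin{gather*}
u_4=\tfrac1{11}(1,2,8),\quad u_5=\tfrac1{11}(2,4,5),\quad u_6=\tfrac1{11}(3,6,2),\\
u_7=\tfrac1{11}(6,1,4),\quad u_8=\tfrac1{11}(7,3,1).
\end{gather*}
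Writing $ij$ for the edge $u_iu_j$, let $Y_{45}$ be the resolution with interior edges
$$17,\ 18,\ 24,\ 25,\ 26,\ 28,\ 34,\ 37,\ 38,\ 45,\ 48,\ 56,\ 58,\ 68,\ 78.$$
This is the resolution with $45$ classical singlets.

\section{The Instanton-Corrected Complex}

\subsection{Oscillators}
Let $F$ be the free supercommutative algebra on even generators $A^a_{-j},B^v_{-j}$ ($j\geq1$) and odd generators $\phi^a_{-j}$ ($j\geq0$), $\psi^v_{-j}$ ($j\geq1$). These depend linearly on $a\in M_\CC$ and $v\in N_\CC$, and act on $F$ by multiplication. The operators $B^v_j,\phi^a_j$ ($j\geq1$) and $\psi^v_j$ ($j\geq0$) are the derivations determined by
$$[B^v_j,A^a_{-j}]=j\,a(v),\qquad \{\psi^v_j,\phi^a_{-j}\}=a(v),$$
with all other supercommutators zero. A generator with subscript $-j$ has weight $j$. Let $F^q_l$ be the span of the monomials of weight $l$ with $q$ more $\psi$'s than $\phi$'s. It is finite dimensional, it vanishes for $l<\max(q,0)$, and $F^0_0=\CC\cdot1$.

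Fix a character $m\in M$. We call $m(x)$ the \emph{height} of $x\in N$, and set
$$F(x)=F^{\deg x}_{1-m(x)}.$$
For $u\in N$ define
$$X_u(z)=\sum_jX_{u,j}z^j=z^{m(u)}\exp\Big(\sum_{j>0}\frac{B^u_{-j}}{j}z^j\Big)\exp\Big(-\sum_{j>0}\frac{B^u_j}{j}z^{-j}\Big),$$
and put $\delta_u=\sum_j\psi^u_jX_{u,j}$. This sum is finite on each vector, and $\delta_u$ maps $F^q_l$ to $F^{q+1}_{l-m(u)}$. If $\deg u=1$, it therefore maps $F(x)$ to $F(x+u)$. The $X_{u,j}$ all commute, so the $\delta_u$ anticommute and square to zero.

\begin{lemma}\label{clifford}
Let $v_1,\dots,v_k\in N$ be linearly independent. There are anticommuting operators $\xi_i:F^q_l\to F^{q-1}_{l+m(v_i)}$, of square zero, such that $\{\delta_{v_i},\xi_j\}$ is $1$ for $i=j$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Choose $a_i\in M_\CC$ with $a_i(v_i)=1$ and $a_i(v_j)=0$ for $j\neq i$. Put $\xi_i=\sum_j\phi^{a_i}_jX_{-v_i,j}$. Then $\{\delta_v,\xi_i\}$ is $a_i(v)$ times the constant term of $X_v(z)X_{-v_i}(z)$, and $X_{v_i}(z)X_{-v_i}(z)=1$.
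\end{proof}

In particular, the kernel of $\delta_u$ equals its image for $u\neq0$. We will use the following consequence. If $m(u)=-k<0$, then
\begin{equation}\label{kernel}
\ker(\delta_u|F^1_l)=0\ \text{ for }l<k,\qquad \ker(\delta_u|F^1_k)=\CC\,\delta_u(1).
\end{equation}
Here $\delta_u(1)$ is $\psi^u_{-k}$ plus terms containing $B$'s, so it is nonzero. If $m(u)\geq0$, then $\delta_u(1)=0$.

\subsection{Corrected Singlets}
Define a complex by
$$\cC^q_m=\bigoplus_{x\in K^\circ\cap N,\ \deg x=q}e^xF(x),\qquad D_g=\sum_{u\in\Delta\cap N}g_ue^u\delta_u.$$
This is the part of Borisov's complex with conformal weight one, $U(1)$ charge zero and torus character $m$, restricted to $K^\circ$. It is finite dimensional, since the weight of a product of $q$ $\psi$'s grows at least quadratically in $q$. It starts in degree one. The space of \emph{corrected singlets} is
$$S(g)=\bigoplus_{m\in M}H^1(\cC_m,D_g)=\bigoplus_{m\in M}\ker\big(D_g:\cC^1_m\to\cC^2_m\big).$$

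\subsection{The Mass Matrix}
To approach the large radius limit of $(Y,\omega)$, take all $g_u\neq0$ and use
$$D=\sum_ug_u\tau^{\omega(u)}e^u\delta_u,\qquad \tau\to0.$$
The instanton factor of a curve class $\beta$ is $\tau^{\omega\cdot\beta}$, up to a nonzero constant. Let $L_m$ be the $\CC[[\tau]]$-span of the spaces $\tau^{\omega(x)}e^xF(x)$ with $x\in K^\circ\cap N$. In this basis, the component of $D$ from $x$ to $x+u$ is
$$g_u\,\tau^{\omega(u)+\omega(x)-\omega(x+u)}\,\delta_u.$$
The exponent is nonnegative, and vanishes exactly when $u$ and $x$ lie in a common cone of $\Sigma$. So $L_m/\tau L_m$ is Borisov's degenerate complex, and the terms with positive exponent are the instanton corrections.

A finite free complex over $\CC[[\tau]]$ is the direct sum of a contractible complex and a complex whose differential is divisible by $\tau$. The second summand is unique up to isomorphism. For $L_m$, its first differential is a map
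$$\sM_m:H^1(L_m/\tau L_m)[[\tau]]\longrightarrow H^2(L_m/\tau L_m)[[\tau]].$$
The \emph{mass matrix} is the direct sum of the $\sM_m$. It is defined up to invertible changes of basis over $\CC[[\tau]]$, which we call equivalence.

The characters that are constant on $\Delta$ need a separate argument, so we deal with them now. For $m=0$ we have $\cC^2_0=0$, and $\cC^1_0$ is spanned by the $e^u\psi^v_{-1}$ with $u\in\Delta^\circ$. This gives $nI$ singlets for every $g$, and $\sM_0=0$.

\begin{lemma}\label{constant}
Let $m=-k\deg$ with $k\neq0$. Then $H^1(\cC_m,D_g)=0$ for nonsingular $g$, and $H^1(L_m/\tau L_m)=0$.
\end{lemma}

\begin{proof}
If $k<0$ then $\cC^1_m=0$, so let $k>0$. Let $R$ be $\CC[K\cap N]$ in the first case, and the Stanley--Reisner ring of $\Sigma$ in the second. Both are Cohen--Macaulay of dimension $n$, and the ideal $R^\circ$ spanned by the interior monomials is the canonical module \cite[Sections 5.7 and 6.3]{BH}. The $n$ components of $w_\Delta$ form a system of parameters. In the first case this is nonsingularity, and in the second it holds because the vertices of a simplex are linearly independent. They therefore form a regular sequence on $R^\circ$. So the Koszul complex $(R^\circ\otimes\bigwedge^jN_\CC,\ w_\Delta\wedge)$ is exact for $j<n$. Since $R^\circ$ vanishes in degree zero, $w_\Delta\wedge$ is injective on $R^\circ_1\otimes\bigwedge^jN_\CC$ for $j\leq2$.

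Grade $F$ by the number of $B$'s minus the number of $A$'s. Then $\delta_u$ is multiplication by $\psi^u_{-k}$, plus terms that raise the grade. The lowest graded part of a degree one cocycle is thus killed by the Koszul differential in the variables $\psi_{-k}$. It has weight $k+1$, so each of its monomials contains at most two of these variables. Hence it is zero.
\end{proof}

\section{Deformations of the Tangent Bundle}

We next check that the mass matrix acts on the expected space. Put
$$\cQ=\cT\oplus\End\cT\oplus\Omega^1.$$
A subscript $m$ denotes the part of character $m$ for the torus action.

\begin{proposition}\label{classical}
For every $q$, we have $H^q(L_m/\tau L_m)\cong H^q_E(Y,\cQ)_m$.
\end{proposition}

\begin{proof}
Let $V=F(0)=F^0_1$ and $V_u=\ker(\delta_u|V)$. Filter $L_m/\tau L_m$ by the dimension of the cone of $\Sigma$ containing $x$ in its relative interior. The graded piece for a cone $\sigma$ with generators $v_1,\dots,v_k$ is the sum of the $F(\sum x_iv_i)$ with all $x_i\geq1$. Its differential is $\sum g_{v_i}\delta_{v_i}$. By Lemma \ref{clifford}, the corresponding sum over all $x_i\in\ZZ$ is a $\ZZ^k$-graded free module over the exterior algebra on the $\delta_{v_i}$. After truncating to $x_i\geq1$, only the free generators at $x=0$ contribute to cohomology. The cohomology of the piece is therefore
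$$\delta_{v_1}\cdots\delta_{v_k}V\cong V/(V_{v_1}+\dots+V_{v_k}),$$
in degree $k$. These subspaces, for the cones meeting $K^\circ$, form a subcomplex quasi-isomorphic to $L_m/\tau L_m$. After rescaling by the $g_u$, its maps are the natural projections with alternating signs.

The groups $H^*_E(Y,\cQ)$ are computed by the Cousin complex of the orbits in $E$ \cite{Kem}. Its part of character $m$ has exactly the form just found, with $V$ replaced by the sections of $\cQ$ of character $m$ over the open torus, and $V_u$ by the sections that are regular along the divisor of $u$. It remains to match these two systems of subspaces.

In the invariant frame, such a section is $\chi^m(v,\Phi,a)$ with $v\in N_\CC$, $\Phi\in\End N_\CC$ and $a\in M_\CC$. An element of $V$ is $B^v_{-1}+\Psi+A^b_{-1}$, where $\Psi$ is a sum of terms $\phi^c_0\psi^y_{-1}$. We regard such a term as the endomorphism $c\otimes y:x\mapsto c(x)y$. The conditions on the two sides are as follows.
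\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$m(u)$ & $\chi^m(v,\Phi,a)$ is regular & $B^v_{-1}+\Psi+A^b_{-1}$ lies in $V_u$\\ \hline
$\geq1$ & always & always\\
$0$ & $\Phi(u)\in\CC u$, $a(u)=0$ & $\Psi(u)=b(u)u$\\
$-1$ & $v\in\CC u$, $\operatorname{im}\Phi\subset\CC u$, & $v=c(u)u$ and $\Psi=-c\otimes u$\\
 & $\Phi(u)=0$, $a=0$ & for some $c\in M_\CC$, and $b=0$\\
$\leq-2$ & only if zero & only if zero\\ \hline
\end{tabular}
\end{center}
For the middle column, note that $u$ is the vector field $t\partial_t$, where $t$ is a coordinate defining the divisor. In the right column, the first row holds because $F(u)=0$. In the second row, $\delta_u$ sends the element to $\psi_{-1}^{\Psi(u)-b(u)u}$. The other rows follow from $V_u=\delta_uF(-u)$. Indeed $F(-u)=0$ when $m(u)\leq-2$. When $m(u)=-1$ it consists of the $\phi^c_0$, and $\delta_u\phi^c_0=c(u)B^u_{-1}-\phi^c_0\psi^u_{-1}$.

The substitution
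$$\Psi=\Phi+m\otimes v,\qquad b=a+(m+\deg)\circ\Phi$$
is invertible and does not depend on $u$. Since $\deg u=1$, it identifies the two columns in every row.
\end{proof}

For $n=3$, the target of $\sM_m$ is Serre dual to $H^1(Y,\cQ)_{-m-\deg}$. So $\sM_m$ couples singlets of characters $m$ and $-m-\deg$, as a mass term should.

Call $m$ \emph{active} if it vanishes at a lattice point of $\Delta^\circ$ and takes the value $-1$ at a lattice point of $\Delta$.

\begin{proposition}\label{active}
We have $H^1_E(Y,\cT)=0$ and $\dim H^1_E(Y,\Omega^1)=I$. If $m\neq0$ is not active, then $H^1_E(Y,\cQ)_m=0$.
\end{proposition}

\begin{proof}
For $m=0$ the table shows that $\cT$ contributes nothing, and that $\Omega^1$ contributes one class for each interior point. By Lemma \ref{constant}, we may now assume that $m$ is not constant on $\Delta$.

Work in one of the three summands of $\cQ$. A class in $H^1_E$ is a family $t_u\in V/V_u$, zero for $u$ on the boundary, such that $t_u-t_{u'}\in V_u+V_{u'}$ for every edge $uu'$. Given a nonzero class, choose $u$ of least height with $t_u\neq0$. Then $m(u)\leq0$. Since $u$ is interior, it has a neighbor $u'$ of smaller height, and $t_{u'}=0$. This forces $V_{u'}\neq0$. Hence $m(u')=-1$ and $m(u)=0$, so $m$ is active. The summand cannot be $\cT$, for which $V_u=V$, or $\Omega^1$, for which $V_{u'}=0$.
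\end{proof}

Thus the source of the mass matrix is the space of blow-up modes and framed deformations of $\cT$.

\section{Computing the Corrected Singlets}

A \emph{root} is a pair $(m,d)\in M\times N$ with $\deg d=0$ and $m(d)=1$. For a root we have $F(d)=\CC\cdot1$, and we can form
\begin{equation}\label{singlet}
s_{m,d}=D_g(e^d)=\sum_{m(u)<0}g_ue^{u+d}\delta_u(1).
\end{equation}
This element is closed. The monomial $e^d$ does not belong to $\cC_m$, but $s_{m,d}$ may. We call the root \emph{admissible} for $g$ if $m$ takes a negative value on $\Delta$ and
$$u+d\in\Delta^\circ\quad\text{whenever }g_u\neq0\text{ and }m(u)<0.$$

\begin{theorem}\label{basis}
Let $g$ be nonsingular. Then $S(g)$ has a basis consisting of $nI$ elements of character zero and the elements $s_{m,d}$, one for each admissible root. In particular, $\dim S(g)$ is the same for all nonsingular $g$ with nonzero entries.
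\end{theorem}

The proof rests on a division lemma, which we will use again in Section 7.

\begin{lemma}\label{division}
Let $\Lambda$ be $\CC$ or $\CC[\tau^{\pm1}]$. Let $P\subset N$ be a finite set of points of degree one, and let $D_P=\sum_{u\in P}\gamma_ue^u\delta_u$, where the $\gamma_u$ are units of $\Lambda$. Suppose that the least height in $P$ is $-k<0$, and that the components of
$$w=\sum_{u\in P,\ m(u)=-k}\gamma_ue^u\otimes u$$
generate the unit ideal of $\Lambda[N]$. Let $s=\sum e^xs_x$ be a finite sum with $s_x\in\Lambda\otimes F(x)$, $\deg x=1$ and $m(x)>-k$. If $D_Ps=0$, then $s=D_P(c)$ for a unique $\Lambda$-linear combination $c$ of monomials $e^d$ with $(m,d)$ a root.
\end{lemma}

\begin{proof}
Suppose $s\neq0$. Let $s'$ be its part of least height $h$, and let $D'$ be the part of $D_P$ of height $-k$. Then $D's'=0$, and $s'$ lies in $\Lambda[N]\otimes F^1_{1-h}$ with $1-h\leq k$.

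Regard $D'$ on this module as a matrix over $\Lambda[N]$. For a translation invariant total order on $N$, its leading coefficient is $\gamma_v\delta_v$ for some $v$ of height $-k$. Each nonzero minor of $\gamma_v\delta_v$ is the leading coefficient of a minor of $D'$. So the rank of $D'$ over the fraction field is at least the rank of $\delta_v$. By \eqref{kernel} we must have $h=1-k$, and the kernel of $D'$ over the fraction field is spanned by $D'(1)$.

Write $s'=cD'(1)$ with $c$ in the fraction field. The coefficients of the variables $\psi_{-k}$ show that $cw$ has entries in $\Lambda[N]$. By the hypothesis on $w$, we get $c\in\Lambda[N]$. Comparing gradings, $c$ has degree zero and height one. Now $s-D_P(c)$ is closed and has only heights greater than $1-k$, so it vanishes by the previous paragraph. Uniqueness holds because $D_P(c)=cD_P(1)$ and $D_P(1)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
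The characters that are constant on $\Delta$ were treated in Section 3, so let $m$ be nonconstant. If $m\geq0$ on $\Delta$, then all interior points have positive height and $\cC^1_m=0$.

Otherwise, apply Lemma \ref{division} with $P$ the support of $g$. The vector $w$ is $w_\Theta$ for the lowest face $\Theta$, and its components generate the unit ideal by nonsingularity. Interior points lie strictly above $\Theta$. Hence each cocycle in $\cC^1_m$ is $cD_g(1)$ for a unique $c=\sum c_de^d$.

The Newton polytope of this product is the Minkowski sum of the Newton polytope of $c$ and the convex hull of $\{u:g_u\neq0,\ m(u)<0\}$. It lies in the convex set $\Delta^\circ$ if and only if $(m,d)$ is admissible for every $d$ with $c_d\neq0$.
\end{proof}

\section{Twisted Sectors and Roots}

\subsection{The Orbifold Count}
Let $\CC^n/G$ have an isolated singularity. We recall the rule of \cite[Section 2]{Asp}, with the energies shifted by half the $U(1)$ charge. Each lattice point $\nu\in\Delta^\circ$ gives a twisted sector. Its lowest oscillators are bosons $x_i$ and fermions $\gamma_i$ of weight $\nu_i$, and bosons $\rho_i$ and fermions $\bar\gamma_i$ of weight $1-\nu_i$. The torus acts on $x_i$ and $\gamma_i$ by the $i$-th coordinate character, and on $\rho_i$ and $\bar\gamma_i$ by its inverse. The singlets are the $G$-invariant monomials of weight one with one more $\bar\gamma$ than $\gamma$.

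Since $n\geq3$, we have $(1-\nu_i)+(1-\nu_j)>1$ for $i\neq j$. So a singlet contains a single $\bar\gamma_i$, no $\gamma$, and no $\rho_j$ with $j\neq i$. If it contains $x_i$, then it is $\bar\gamma_ix_i$. This gives $n$ singlets of character zero in each sector. The others are the monomials $\bar\gamma_i\rho_i^{-m_i-1}\prod_{j\neq i}x_j^{m_j}$ with
\begin{equation}\label{orbifold}
m\in M,\qquad m_i<0,\qquad m_j\geq0\ (j\neq i),\qquad m(\nu)=m_i+1.
\end{equation}
The first condition is $G$-invariance, and the last says that the weight is one. For $n=3$ and $G$ of prime order, this is the list in \cite[Section 5]{Gai}.

\begin{proposition}\label{bijection}
For every nonsingular $g$, the assignment $(\nu,i,m)\mapsto(m,\nu-u_i)$ is a bijection from the solutions of \eqref{orbifold} to the admissible roots.
\end{proposition}

\begin{proof}
Let $(m,d)$ be admissible. Some $m_i$ is negative, and then $\nu=u_i+d$ lies in $\Delta^\circ$. So $d_j>0$ for all $j\neq i$. Since $\sum d_j=0$, this can happen for only one $i$. Thus $m_j\geq0$ for $j\neq i$, and $m(d)=1$ is the last condition of \eqref{orbifold}.

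Conversely, take a solution of \eqref{orbifold} and put $d=\nu-u_i$. Let $u\in\Delta$ be a lattice point with $m(u)<0$, and put $y=u+d$. Then $y_j>0$ for $j\neq i$, and $m(y)\leq0$ gives
\begin{equation}\label{inequality}
|m_i|\,y_i\geq\sum_{j\neq i}m_jy_j\geq0.
\end{equation}
So $y$ is a lattice point of $\Delta$ with at least two positive coordinates. As the singularity is isolated, $y\in\Delta^\circ$.
\end{proof}

In our example, the sectors $u_4,\dots,u_8$ give $11$, $1$, $2$, $4$ and $6$ roots. With the $15$ singlets of character zero, we find $\dim S(g)=39$ for all nonsingular $g$.

\subsection{Non-Isolated Singularities}
For any abelian $G$, Theorem \ref{basis} identifies $S(g)$ at the orbifold point with the singlets of the sectors $\nu\in\Delta^\circ$. Some of them may be lost when all $g_u\neq0$. By \eqref{inequality}, this requires $m_j=0$ for all $j\neq i$. In that case the root does fail to be admissible, because $u=u_i+(|m_i|-1)d$ has height $-1$ and $u+d$ lies on the boundary. For example, the interior sector of $\CC^3/\ZZ_4$ with weights $(1,1,2)$ has $9$ singlets, of which $8$ survive. So the assumption of \cite{AG} that no singlet is lost is correct for isolated singularities, and can fail otherwise.

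\section{Computing the Mass Matrix}

We return to an arbitrary polytope $\Delta$ with a resolution $(Y,\omega)$. By Proposition \ref{active}, it suffices to find $\sM_m$ for active $m$. Note that such an $m$ takes both signs on $\Delta$.

For $p\in M_\RR$ with $p\leq\omega$ on $K$, let $\sigma(p)$ be the set of lattice points of $\Delta$ where $p=\omega$. It is empty, or it is the vertex set of a simplex of $\Sigma$. Define
$$\Gamma_m=\{p\leq\omega:\ \sigma(p)\text{ has a point with }m<0\text{ and a point with }m\geq0\}.$$
This is the part of the tropical hypersurface dual to $\Sigma$ that separates the two kinds of lattice points. Each root $(m,d)$ gives a function $f_d(p)=-p(d)$ on $\Gamma_m$.

Let $T=\CC((\tau))/\tau\CC[[\tau]]$. If a matrix over $\CC[[\tau]]$ has kernel of rank $r$ and nonzero elementary divisors $\tau^{\lambda_i}$, then its kernel with coefficients in $T$ is $T^r\oplus\bigoplus_i\CC[\tau]/\tau^{\lambda_i}$. This module determines the matrix up to equivalence and zero rows.

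\begin{theorem}\label{mass}
For active $m$ there is an isomorphism of $\CC[[\tau]]$-modules
$$\ker(\sM_m\otimes T)\cong\bigoplus_{d}\ \bigoplus_{b\in\ZZ}H^0_c\big(\{p\in\Gamma_m:f_d(p)\leq b\},\CC\big).$$
The first sum is over the roots $(m,d)$, and $\tau$ acts by restriction from level $b$ to level $b-1$.
\end{theorem}

In other words, as $b$ increases, each new compact component of $\{f_d\leq b\}$ is a classical singlet. If it joins an older or a noncompact component after time $\lambda$, then its mass has order $\tau^\lambda$.

The proof occupies the rest of this section. We express the first two terms of $L_m\otimes T$ as compactly supported sections of sheaves on $\Gamma_m$, and then find the kernel of $D$ on stalks.

\subsection{A Family of Valuations}
The projection from $\Gamma_m$ to $\Pi=M_\RR/(\RR m+\RR\deg)$ is a homeomorphism. Indeed, $p\in\Gamma_m$ means that the maximum of $p(u)-\omega(u)$ is zero both over the lattice points with $m(u)\geq0$ and over those with $m(u)<0$. Adding $\eta m$ to $p$, with $\eta>0$, increases the first maximum minus the second by at least $\eta$. Adding a multiple of $\deg$ shifts both equally. So each class in $\Pi$ has a unique representative in $\Gamma_m$, which varies continuously.

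Let $x\in N_\RR$ have positive degree, with $m(x)/\deg x\in m(\Delta)$. Its \emph{slice} is the set of $y\in K$ with the same degree and height as $x$. For $p\in M_\RR$, put
$$\omega_p(x)=p(x)+\min\{\omega(y)-p(y):\ y\text{ in the slice of }x\}.$$
This depends only on the class of $p$ in $\Pi$, and is a continuous concave function of that class. As a function of $x$ it is convex, homogeneous and piecewise linear, and $\omega_p\leq\omega$ on $K$.

Fix $p\in\Gamma_m$. In degree one, $\omega_p-p$ is a convex function $\theta\geq0$ of the height. Let $[h_i,h_{i+1}]$ be its maximal intervals of linearity. Where $h_i\leq m(x)/\deg x\leq h_{i+1}$, the function $\omega_p$ agrees with a linear function $p_i\leq\omega$. The least and greatest heights in $\sigma_i=\sigma(p_i)$ are $h_i$ and $h_{i+1}$. The zero set of $\theta$ is the interval containing $[-1,0]$, and on that interval $p_i=p$.

For $q=1,2$, let $W^q$ be the direct sum of the spaces $\tau^ke^xF(x)$, where $k\in\ZZ$ and $x\in N$ has degree $q$, with $m(x)/q$ in the interior of $m(\Delta)$. We do not require $x\in K$. Then $D$ maps $W^1$ to $W^2$. Give a nonzero term in $\tau^ke^xF(x)$ the valuation
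$$\val_p=k-\omega_p(x),$$
and give a sum the least valuation of its terms. The summand $u$ of $D$ raises the valuation of a term at $x$ by
\begin{equation}\label{raise}
\omega(u)+\omega_p(x)-\omega_p(x+u)\geq0.
\end{equation}
Equality holds exactly when, for some $i$, we have $u\in\sigma_i$ and $h_i\leq m(x)/\deg x\leq h_{i+1}$. We write $D_\sigma$ for the sum of the summands of $D$ with $u\in\sigma$.

Let $W^0$ be the span of the $\tau^ke^d$ with $(m,d)$ a root, and set $\val_p(\tau^ke^d)=k+f_d(p)$. Since $m$ takes a positive value on $\Delta$, $D$ maps $W^0$ into $W^1$. Only the $u$ with $m(u)<0$ contribute, and the summand $u$ raises the valuation by
$$\omega(u)-p(u)-\theta(m(u)+1).$$
Now $\omega(u)-p(u)\geq\theta(m(u))\geq\theta(m(u)+1)$, and the second inequality is strict unless $\theta(m(u))=0$. So the increase is zero for $u\in\sigma(p)$ and positive otherwise. It does not depend on $k$ or $d$. As $D_{\sigma(p)}$ is injective on $W^0$, there is an $\epsilon>0$, depending on $p$, such that
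\begin{equation}\label{leading}
\val_p(Dc)=\val_p(c),\qquad \val_p(Dc-D_{\sigma(p)}c)\geq\val_p(c)+\epsilon
\end{equation}
for all $c\in W^0$.

\begin{lemma}\label{local}
If $s\in W^1$ and $\val_p(Ds)>0$, then $\val_p(s-Dc)>0$ for some $c\in W^0$.
\end{lemma}

\begin{proof}
Suppose that $b=\val_p(s)\leq0$, and let $\bar s$ be the sum of the terms of valuation $b$. All heights in $\bar s$ are at most $0$, since $F(x)=0$ for the others. Choose $i$ so that the least of them lies in $(h_i,h_{i+1}]$. In particular $h_i<0$. Let $s'$ be the part of $\bar s$ of height at most $h_{i+1}$.

Consider the terms of $Ds$ of valuation $b$ and height at most $2h_{i+1}$. By the equality case of \eqref{raise}, their sum is $D_{\sigma_i}s'$. Here we use that $\sigma_i$ and $\sigma_{i+1}$ have the same points of height $h_{i+1}$. Hence $D_{\sigma_i}s'=0$. The points of $\sigma_i$ are linearly independent, so Lemma \ref{division} applies over $\CC[\tau^{\pm1}]$. It gives $s'=D_{\sigma_i}c$ with $0\neq c\in W^0$.

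If $h_{i+1}<0$, the highest points of $\sigma_i$ give $D_{\sigma_i}c$ a nonzero part of height $h_{i+1}+1$. This contradicts the definition of $s'$. So $h_i<0\leq h_{i+1}$, which means that $\sigma_i=\sigma(p)$ and $s'=\bar s$. All terms of $c$ then have valuation $b$. By \eqref{leading}, replacing $s$ by $s-Dc$ removes $\bar s$ and changes no other term of valuation less than $b+\epsilon$. Finitely many such steps raise $\val_p(s)$ by at least $\epsilon$, so finitely many make it positive.
\end{proof}

\subsection{Proof of the Theorem}
For a single term, $\val_p>0$ is an open condition on $p$. For $q=0,1,2$ we may therefore form the quotient $\cW^q$ of the constant sheaf $W^q$ on $\Gamma_m$ whose stalk at $p$ is $W^q/\{\val_p>0\}$. By \eqref{raise}, \eqref{leading} and Lemma \ref{local}, $D$ induces an exact sequence of sheaves
\begin{equation}\label{sheaves}
0\to\cW^0\to\cW^1\to\cW^2.
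\end{equation}
The sheaf $\cW^0$ is the direct sum over $d$ and $k$ of the constant sheaves $\CC$ on the closed sets $\{f_d\leq-k\}$. Its compactly supported sections form the right side of Theorem \ref{mass}.

For $q=1,2$, the sheaf $\cW^q$ is the direct sum over $k$ and $x$ of the constant sheaves $F(x)$ on the sets
$$Z(k,x)=\{p:\omega_p(x)\geq k\}.$$
Viewed in $\Pi$, these sets are closed and convex.

Suppose that $x\in K^\circ$. Then $x$ lies in the relative interior of its slice, so $\omega_p(x)\to-\infty$ as $p\to\infty$ in $\Pi$. The maximum of $\omega_p(x)$ is $\omega(x)$, attained at the class of a linear function supporting $\omega$ at $x$. Thus $Z(k,x)$ is compact, and it is nonempty exactly when $k\leq\omega(x)$.

Suppose that $x\notin K^\circ$. Then some nonzero $\pi\in\Pi$ satisfies $\pi(x-y)\geq0$ for all $y$ in the slice. Moving $p$ in the direction $\pi$ does not decrease $\omega_p(x)$. So $Z(k,x)$ is empty or unbounded, and its constant sheaf has no nonzero compactly supported section.

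The compactly supported sections of $\cW^q$ are therefore the sums of terms in $\tau^ke^xF(x)$ with $x\in K^\circ$ and $k\leq\omega(x)$. They form $L^q_m\otimes T$. Taking compactly supported sections is left exact, so \eqref{sheaves} identifies the right side of the theorem with the kernel of $D$ on $L^1_m\otimes T$. Since $L_m$ starts in degree one, this kernel is $\ker(\sM_m\otimes T)$. \qed

\section{Rational Curves in Threefolds}

\subsection{The Instanton Classes}
Now let $n=3$, and let $m$ be active. The line $m=-\frac12$ crosses a sequence of edges $\varepsilon_0,\dots,\varepsilon_r$ of $\Sigma$, of which the first and last lie on the boundary. Regard each as a vector pointing toward greater height. For $0<i<r$, let $C_i$ be its compact toric curve. The set $\Gamma_m$ is the path in the toric web formed by the dual segments, with a ray at each end.

Fix a root $(m,d)$. Orient the plane so that $\det(e,d)=1$, where $e$ is the primitive vector along the line in the direction of increasing $i$. Put $\kappa_i=\det(\varepsilon_i,d)$. Across $\varepsilon_i$, the linear part of $\omega$ changes by $(\omega\cdot C_i)\det(\,\cdot\,,\varepsilon_i)$. Hence $f_d$ changes by
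\begin{equation}\label{slope}
\kappa_i\,(\omega\cdot C_i)
\end{equation}
along the $i$-th segment. On the two rays its slope has the sign of $\kappa_0$ and $\kappa_r$.

Consecutive $\kappa_i$ cannot have opposite signs. Indeed, consecutive edges form a lattice basis. If $d$ lay strictly between them, it would be a positive integral combination of the two, and $m(d)\geq2$. Consecutive $\kappa_i$ also cannot both vanish. So the local extrema of $f_d$ occur on single segments with $\kappa_i=0$, that is, with $\varepsilon_i=d$. We call such an edge
\begin{itemize}
\item a \emph{source} if $0<i<r$ and $\kappa_{i-1}<0<\kappa_{i+1}$;
\item a \emph{sink} if $\kappa_{i-1}>0>\kappa_{i+1}$, omitting the undefined inequality when $i=0$ or $i=r$.
\end{itemize}
Sources and sinks alternate along the line. Let $\sM_{m,d}$ be the matrix with a column for each source and a row for each sink. If a source and a sink are consecutive, their entry is $\tau^{\omega\cdot\beta}$, where
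$$\beta=\sum|\kappa_i|\,C_i$$
and the sum is over the edges between them. The other entries are zero.

\begin{theorem}\label{curves}
Up to equivalence and zero rows, $\sM_m=\bigoplus_d\sM_{m,d}$.
\end{theorem}

\begin{proof}
Every compact component of $\{f_d\leq b\}$ contains a source. An element of $H^0_c(\{f_d\leq b\})$ is thus given by numbers $c_{j,b}$, one for each source $j$ with $f_d(j)\leq b$. Each sink $l$ with $f_d(l)\leq b$ imposes one condition. If $l$ lies between two sources, their numbers must agree. If it is adjacent to only one source, then its component is unbounded, and the number of that source must vanish.

Put $c_j=\sum_bc_{j,b}\tau^{f_d(j)-b}\in T$. The conditions at $l$, for all $b$ together, say that $\sum_j\pm\tau^{f_d(l)-f_d(j)}c_j=0$ in $T$, where $j$ runs over the adjacent sources. By \eqref{slope} the exponents are the numbers $\omega\cdot\beta$, and the signs can be absorbed into the bases. So the summand for $d$ in Theorem \ref{mass} is $\ker(\sM_{m,d}\otimes T)$, and the result follows.
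\end{proof}

Counting columns gives a check. Take a compact toric curve with normal bundle $\cO(-1-\mu)\oplus\cO(-1+\mu)$, where $\mu\geq0$. Its edge $vu$ has opposite vertices $\alpha,\alpha'$ with $\alpha+\alpha'=(1+\mu)u+(1-\mu)v$. The edge is a source for an active $m$ exactly when $m(u)=0$, $m(v)=-1$ and $m(\alpha),m(\alpha')\geq0$. There are $\mu$ characters with these properties. For an isolated quotient singularity they are active, because $\mu\geq1$ prevents $u$ from being a corner of $\Delta$. So the number of classical singlets is $3I+\sum\mu$, which is the formula of \cite{Asp,AG}.

The cycle $\beta$ need not be a smooth curve. Suppose that the strip $-1\leq m\leq0$ contains three triangles with a common lower vertex, followed by three with a common upper vertex. For a suitable $d$, the $\kappa_i$ are $-1,0,1,2,1,0,-1$, and $\beta$ has multiplicities $1,2,1$. Longer runs give arbitrarily large multiplicities. The sequence $-1,0,1,0,1,0,-1$ gives a sum of two disjoint curves.

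For our example $Y_{45}$, write $m=(m(u_1),m(u_2),m(u_3))$ and let $C_{ij}$ be the curve of the edge $ij$. If $m=(0,-4,1)$, the line crosses the edges $12$, $18$, $78$, $38$, $48$, $45$, $24$, $23$. For $d=u_7-u_8=u_4-u_5$, the edge $78$ is a source and $45$ is a sink, so $\beta=C_{38}+C_{48}$. In the same way we find the following six nonzero blocks.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$m$ & source & sink & $\beta$\\ \hline
$(-2,1,0)$ & $48$ & $37$ & $C_{38}$\\
$(1,-2,-1)$ & $37$ & $48$ & $C_{38}$\\
$(1,-6,0)$ & $78$ & $34$ & $C_{38}$\\
$(-2,5,-1)$ & $34$ & $78$ & $C_{38}$\\
$(0,-4,1)$ & $78$ & $45$ & $C_{38}+C_{48}$\\
$(-1,3,-2)$ & $45$ & $78$ & $C_{38}+C_{48}$\\ \hline
\end{tabular}
\end{center}
They account for the whole excess $45-39=6$. The $(-1,-1)$-curve $C_{38}$ gives mass to four singlets, and the other two masses come from a reducible curve.

\subsection{The Correspondence}
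We can now assemble the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{basis} and Proposition \ref{bijection} match a basis of $S(g)$ with the orbifold singlets, preserving the torus characters. This proves (1).

By Propositions \ref{classical} and \ref{active}, the mass matrix acts on the blow-up modes and framed deformations. Its kernel over $\CC((\tau))$ is isomorphic to the kernel of $D$ in degree one. In each character $m$, this has the same dimension as the kernel at a general value $\tau\in\CC^*$. The tuple $(g_u\tau^{\omega(u)})$ is nonsingular for all but finitely many $\tau$, because the initial form of the principal $A$-determinant for $\omega$ is a monomial \cite[Chapter 10, Theorem 1.4]{GKZ}. So (2) follows from (1). Part (3) is Theorem \ref{curves}, together with $\sM_0=0$.
\end{proof}

In particular, the orbifold count is a lower bound for the classical count on every projective toric crepant resolution, in every dimension $n\geq3$. The difference is the rank of the mass matrix.

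\section{Future Directions}

Theorem \ref{curves} gives the curve class of each mass, but it does not compute an integral over a space of stable maps. It would be interesting to recover it in that way, especially when $\beta$ is disconnected. We have also considered only the quadratic part of the superpotential. Aspinwall \cite{Asp} found a cubic term for $\CC^3/\ZZ_7$, and formula \eqref{singlet} may allow such terms to be followed across the K\"ahler moduli space. Finally, our method does not reach non-abelian groups, for which Borisov's complex is not available.

\end{document}
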